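\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\seq}[1]{\langle #1\rangle}

\title{Sequence Completeness by Exits and Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorr and Mandelkern showed that the logic of van Fraassen's $\omega$-sequence
semantics for conditionals is Stalnaker's \textsf{C2} together with two axioms,
Flattening and Sequentiality, and that Flattening alone suffices when sequences
of any ordinal length are allowed. I give a short, self-contained proof of both
results, including the finite model property and the bound $\omega^\omega$ on
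the lengths of sequences. Flattening is read as an equation governing the
selection function on maximal consistent sets. The ordinal case then takes one
induction on the size of a finite set, and the $\omega$ case takes one
reachability argument. The corresponding results for the McKinsey axiom follow
with one more lemma.
\end{abstract}

\section{Introduction}

\citet{S68} proposed that a conditional $p>q$ is true at a world when $q$ is true
at a certain selected $p$-world, and described the resulting logic, \textsf{C2}.
In work on the probabilities of conditionals, \citet{vF76} gave the selection a
concrete form. Sentences are evaluated at $\omega$-sequences, and an antecedent
selects the first tail at which it is true.

The logic of this semantics was identified by \citet{DM}. Write $\Box p$ for
$\neg p>p$, and consider the schemas
\begin{gather*}
\tag*{\textbf{Flattening}}
(p>((p\wedge q)>r))\leftrightarrow((p\wedge q)>r)\\[4pt]
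\tag*{\textbf{Sequentiality}}
\begin{gathered}
\Box(p\to(\neg p>r))\wedge\Box(q\to(\neg q>r))\\
\to((p\vee q)\to(\neg(p\vee q)>r)).
\end{gathered}
\end{gather*}
Adding the first to \textsf{C2} gives \textsf{C2.F}, and adding both gives
\textsf{C2.FS}. Their main result is that \textsf{C2.FS} is sound and weakly
complete for $\omega$-sequences, and \textsf{C2.F} for sequences of arbitrary
ordinal length, with finite models sufficing in each case.

The only earlier completeness proof I know is theirs. It occupies sixteen lemmas
in their Appendices A, C and D. It builds a hierarchy of state descriptions, one
level for each depth of nesting, divides lists of these into direct and
circuitous ones, and converts the lists into sequences by a recursion that treats
the two kinds differently. The $\omega$ case is then extracted by estimating the
lengths of the resulting transfinite sequences.

The proof below uses six short lemmas and none of this apparatus. The saving
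comes from separating two jobs. To decide where a sequence should go next, I use
whole maximal consistent sets, on which Flattening acts as a simple equation. To
record where it has been, I keep only the subformulas of the sentence to be
satisfied. There are finitely many possible records, so we can try to visit each
of them in turn. Either the attempt takes us where we wanted to go, or it closes
a loop that can be repeated $\omega$ times.

Several ingredients have a history. The absurd world and the canonical selection
function come from \citet{S68} and \citet{ST70}. Reasoning about the disjunction
of all reachable finite descriptions is the method of \citet{KP81}, and looping
through a terminal strongly connected component is standard in temporal logic
\citep[see][]{LP00}. The paths defined below are a version of the Hintikka
sequences used over ordinals by \citet{DR10}. The condition defining them also
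appears, as a property to be proved, in Dorr and Mandelkern's Appendix C, which
likewise reaches limit positions by cycling through a finite set.\footnote{The
induction in Lemma~\ref{lem:tour} is in the manner of \citet{MY60}, who induct on
the states that a path may pass through; its treatment of one element at a time,
in rotation, resembles the strategies of \citet{Z98} for infinite games.
Generating well-orders by sums and $\omega$-fold repetitions is familiar from
\citet{LL66}. Dorr and Mandelkern observe that $>$ is interdefinable with a
non-strict `until'. \citet{V93} axiomatizes the richer language of strict `since'
and `until' over well-orders and over $\omega$, by way of expressive
completeness.} No result from these works is assumed. Beyond propositional logic
and elementary facts about ordinals, I use only Lindenbaum's lemma.

Sections \ref{sec:c2}--\ref{sec:final} state the results, prove soundness, and
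explain the ideas. The completeness proofs are given in full in the appendices.

\section{\textsf{C2} and sequence semantics}\label{sec:c2}

Sentences are built from atoms $p_0,p_1,\dots$ using $\neg$, $\wedge$ and $>$.
The other Boolean connectives are defined as usual; $\bot$ is
$p_0\wedge\neg p_0$, and $\Diamond p$ is $\neg\Box\neg p$. The axioms of
\textsf{C2} are the classical tautologies and the instances of
\begin{align*}
\tag*{\textbf{Identity}} &p>p\\
\tag*{\textbf{Reciprocity}} &((p>q)\wedge(q>p)\wedge(p>r))\to(q>r)\\
\tag*{\textbf{MP}} &(p>q)\to(p\to q)\\
\tag*{\textbf{CEM}} &(p>q)\vee(p>\neg q).
\end{align*}
It and its extensions are closed under two rules:
\begin{align*}
\tag*{\textbf{Detachment}} &\text{from $p\to q$ and $p$, infer $q$}\\
\tag*{\textbf{Normality}} &\text{from $(p\wedge q)\to r$, infer
$((s>p)\wedge(s>q))\to(s>r)$.}
\end{align*}

A \emph{sequence} is a function $\sigma$ whose domain is an ordinal, its
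\emph{length}. Its values are its \emph{entries}. For $\beta$ at most the length
of $\sigma$, the \emph{tail} $\sigma^{[\beta:]}$ is the sequence
$\delta\mapsto\sigma(\beta+\delta)$. Concatenation is written $\sigma+\tau$, and
$\rho^\omega$ is $\rho+\rho+\cdots$, with $\omega$ summands.

\begin{definition}
An \emph{ordinal sequence model} is a non-empty set $W$ of sequences with a
valuation of the atoms at members of $W$. Negation and conjunction are classical.
A \emph{$p$-tail} of $\sigma$ is a tail that belongs to $W$ and at which $p$ is
true. The conditional $p>q$ is true at $\sigma\in W$ iff either $\sigma$ has no
$p$-tail, or $q$ is true at its first $p$-tail, that is, at the $p$-tail
$\sigma^{[\beta:]}$ with $\beta$ least.

The model is \emph{finite} if $W$ is finite, and \emph{tail-closed} if $W$
contains the non-empty tails of its members. An \emph{$\omega$-sequence model}
is a tail-closed model whose sequences all have length $\omega$.
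\end{definition}

So $\Box p$ is true at $\sigma$ iff $p$ is true at every tail of $\sigma$ in $W$.
A logic is \emph{sound} for a class of models if its theorems are true throughout
each of them. It is \emph{weakly complete} for the class if every sentence
consistent in the logic is true somewhere in one of them.

\textsf{C2} is sound for ordinal sequence models. Identity, MP and CEM are
immediate, and both rules preserve truth throughout a model. For Reciprocity,
suppose $p>q$ and $q>p$ are true at $\sigma$. Then either $\sigma$ has neither a
$p$-tail nor a $q$-tail, or it has both and each of the two first tails comes no
later than the other. In either case $p>r$ and $q>r$ agree at $\sigma$.

\section{Flattening}

\begin{theorem}[Dorr and Mandelkern]\label{thm:F}
\textsf{C2.F} is sound for ordinal sequence models. It is weakly complete for
finite, tail-closed ordinal sequence models whose sequences all have length less
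than $\omega^\omega$.
\end{theorem}

For soundness, note that both sides of Flattening are true at a sequence with no
$p$-tail. If there is a $p$-tail, then no $(p\wedge q)$-tail precedes the first
one. Passing to the first $p$-tail therefore changes neither the existence nor
the identity of the first $(p\wedge q)$-tail.

Completeness is proved in Appendix~\ref{app:F}. The idea is to classify worlds
into finitely many \emph{types}. For a set $X$ of types, the \emph{exit} of a
world from $X$ is the world it selects for the antecedent `the type is not in
$X$'. Flattening says that exiting first from a subset of $X$ does not change the
exit from $X$. To reach that exit, list $X$ as $x_1,\dots,x_n$ and exit
successively from $X\setminus\{x_1\},\dots,X\setminus\{x_n\}$. If we ever leave
$X$, we have arrived. If we never do, we have visited every type in $X$. We can
then repeat this tour $\omega$ times and put the exit at the limit.

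\section{Sequentiality}

\begin{theorem}[Dorr and Mandelkern]\label{thm:FS}
\textsf{C2.FS} is sound for $\omega$-sequence models, and weakly complete for
finite $\omega$-sequence models.\footnote{Van Fraassen's own models contain all
$\omega$-sequences over a set, and evaluate atoms by first entries. The models
constructed below evaluate atoms in this way, and adding the missing sequences
changes no truth value at the old ones. So the theorem covers his models too.}
\end{theorem}

For soundness, suppose the two boxed premises and $p\vee q$ are true at $\sigma$,
and let $\sigma^{[n:]}$ be its first $\neg(p\vee q)$-tail. (If there is none, we
are done.) Then $n\geq1$, and one of $p,q$, say $p$, is true at
$\sigma^{[n-1:]}$. The first $\neg p$-tail of that sequence is $\sigma^{[n:]}$,
so the first premise makes $r$ true at $\sigma^{[n:]}$, as required.

Completeness is proved in Appendix~\ref{app:FS}, independently of
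Theorem~\ref{thm:F}. Sequentiality serves as an induction principle: if one
cannot leave a set of types in a single step, one cannot leave it at all. So we
walk to a smallest set of this kind and go round it forever.

\section{Lists and successor ordinals}\label{sec:final}

Let \textsf{C2.FM} and \textsf{C2.FSM} extend \textsf{C2.F} and \textsf{C2.FS},
respectively, by the schema
\[
\tag*{\textbf{McKinsey}} \Box\Diamond p\to\Diamond\Box p.
\]
A model is \emph{final} if each $\sigma\in W$ has a tail $\tau\in W$ whose only
tail in $W$ is $\tau$ itself. A \emph{list model} is a tail-closed model whose
sequences are finite.

\begin{theorem}[Dorr and Mandelkern]\label{thm:M}
\textsf{C2.FM} is sound for final models, and weakly complete for finite,
tail-closed models whose sequences have successor length. \textsf{C2.FSM} is
sound for list models, and weakly complete for finite list models.
\end{theorem}

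If $\Box\Diamond p$ is true at $\sigma$ and $\tau$ is as above, then $p$ is true
at $\tau$, and hence so is $\Box p$. Thus McKinsey holds in final models. List
models are final, and the argument for Sequentiality applies to them unchanged.
For completeness, see Appendix~\ref{app:M}.

\section{Conclusion}

The four completeness results rest on the same description of how types may
follow one another. Flattening guarantees a path to every exit; Sequentiality
lets us make do with finite paths and a single loop; McKinsey supplies a place to
stop. Since the statements proved are those of Dorr and Mandelkern, the
consequences they draw from them, such as decidability and completeness for flat
and linear order frames, follow as before.

\appendix

\section{Preliminaries}

Let \textsf{L} be any of the four logics; $\vdash$ and `consistent' refer to
\textsf{L}. A \emph{world} is either a maximal consistent set of sentences or the
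\emph{absurd world} $\lambda$, the set of all sentences. By Lindenbaum's lemma,
every consistent sentence belongs to a consistent world, and $\vdash p$ iff $p$
belongs to every world. For a world $w$, put
\[
w\cdot p=\{q:(p>q)\in w\}.
\]

\begin{lemma}\label{lem:select}
For every world $w$:
\begin{enumerate}
\item[(a)] $w\cdot p$ is a world containing $p$.
\item[(b)] If $p\in w$, then $w\cdot p=w$.
\item[(c)] If $\vdash p\leftrightarrow q$, then $w\cdot p=w\cdot q$.
\item[(d)] If $\vdash q\to p$, then $(w\cdot p)\cdot q=w\cdot q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\lambda\cdot p=\lambda$, we may assume that $w$ is consistent.
(a)~By Identity, $p\in w\cdot p$. By Normality, $w\cdot p$ therefore contains all
theorems and is closed under Detachment. By CEM it contains each sentence or its
negation. So it is maximal consistent or equal to $\lambda$.
(b)~By MP, $w\cdot p\subseteq w$, and no world is properly included in a
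consistent one.
(c)~By (a), $q\in w\cdot p$ and $p\in w\cdot q$; apply Reciprocity in both
directions.
(d)~Flattening says that $(w\cdot p)\cdot(p\wedge q)=w\cdot(p\wedge q)$, and by
(c) we can replace $p\wedge q$ with $q$.
\end{proof}

By (a), a theorem $p$ belongs to every $w\cdot\neg p$. So we have Necessitation:
$\vdash p$ implies $\vdash\Box p$.

Now fix a consistent sentence $\varphi$, and let $\Sigma$ be the finite set of
subformulas of $\varphi$ and of $\bot$. The \emph{type} of a world $w$ is
$[w]=w\cap\Sigma$. Let $T$ be the finite set of types of consistent worlds. The
only other type is $[\lambda]=\Sigma$, which is not in $T$ because it contains
$\bot$. Two types \emph{agree} on a sentence if both or neither contain it.

For $x\in T$, let $\hat x$ be the conjunction of the members of $x$ and the
negations of the members of $\Sigma\setminus x$. For $X\subseteq T$, let
$\hat X$ be the disjunction of the $\hat x$ with $x\in X$ (or $\bot$, if $X$ is
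empty). Then for every world $w$, including $\lambda$, we have
$\neg\hat X\in w$ iff $[w]\notin X$. The \emph{exit} of $w$ from $X$ is
\[
w^X=w\cdot\neg\hat X.
\]

\begin{lemma}\label{lem:exit}
For every world $w$ and $X\subseteq T$:
\begin{enumerate}
\item[(a)] $[w^X]\notin X$; and if $[w]\notin X$, then $w^X=w$.
\item[(b)] If $Y\subseteq X$, then $(w^Y)^X=w^X$.
\item[(c)] If $(p>q)\in\Sigma$ and no member of $X$ contains $p$, then $[w]$ and
$[w^X]$ agree on $p>q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{lem:select}(a,b). Part (b) follows from
Lemma~\ref{lem:select}(d), since $\vdash\neg\hat X\to\neg\hat Y$. In (c), every
$\hat x$ with $x\in X$ has $\neg p$ as a conjunct, so $\vdash p\to\neg\hat X$.
Hence $w^X\cdot p=w\cdot p$ by Lemma~\ref{lem:select}(d).
\end{proof}

The sequences we want are those along which a conditional keeps its value until
its antecedent is met.

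\begin{definition}
Let $\sigma$ be a sequence of members of $T$, of length $\alpha\geq0$, and let
$s,t$ be types. Put $\pi=\sigma+\seq{t}$. Then $\sigma$ is a \emph{path from $s$
to $t$} if $\pi(0)=s$ and, for all $(p>q)\in\Sigma$ and $\beta<\gamma\leq\alpha$:
\begin{itemize}
\item[$(*)$] if $p\notin\pi(\delta)$ whenever $\beta\leq\delta<\gamma$, then
$\pi(\beta)$ and $\pi(\gamma)$ agree on $p>q$.
\end{itemize}
\end{definition}

Note that the destination is not counted as an entry of the path. The empty
sequence is a path from any type to itself, and $\seq{x}$ is a path from $x$ to
$x$ for $x\in T$. By Lemma~\ref{lem:exit}(c),
\begin{equation}\label{eq:step}
\text{if $[w]=x\in T$, then $\seq{x}$ is a path from $x$ to $[w^{\{x\}}]$.}
\end{equation}
The part of a path before a given entry is a path to that entry. Finally, a path
from $s$ to $t$ followed by a path from $t$ to $u$ is a path from $s$ to $u$: to
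check $(*)$ for an interval that crosses the junction, split it there.

\begin{lemma}[Truth]\label{lem:truth}
Let $\sigma$ be a path from $s\in T$ to $[\lambda]$. Form the model whose
sequences are the non-empty tails of $\sigma$, with an atom true at a tail iff it
belongs to that tail's first entry. Then the members of $\Sigma$ true at $\sigma$
are exactly those in $s$.
\end{lemma}
\begin{proof}
Let $\alpha$ be the length of $\sigma$, which is not $0$ since $s\neq[\lambda]$,
and put $\pi=\sigma+\seq{[\lambda]}$. We show by induction on $r\in\Sigma$ that,
for all $\beta<\alpha$, $r$ is true at $\sigma^{[\beta:]}$ iff $r\in\pi(\beta)$.
The atomic and Boolean cases are immediate. For $r=(p>q)$, take the least
$\gamma\geq\beta$ with $p\in\pi(\gamma)$; there is one, as $\pi(\alpha)=\Sigma$.
By $(*)$, $\pi(\beta)$ and $\pi(\gamma)$ agree on $r$.

If $\gamma=\alpha$, then $r\in\pi(\gamma)$; and $r$ is true at
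$\sigma^{[\beta:]}$, which by the induction hypothesis has no $p$-tail. If
$\gamma<\alpha$, then $\sigma^{[\gamma:]}$ is the first $p$-tail of
$\sigma^{[\beta:]}$. By Lemma~\ref{lem:select}(b), $r\in\pi(\gamma)$ iff
$q\in\pi(\gamma)$, and by the induction hypothesis this holds iff $q$ is true at
that tail.
\end{proof}

\begin{lemma}[Loops]\label{lem:loop}
Let $\rho$ be a non-empty path from $[w]$ to $[w]$, and let $X$ be the set of its
entries. Then $\rho^\omega$ is a path from $[w]$ to $[w^X]$.
\end{lemma}
\begin{proof}
Every finite repetition of $\rho$ is a path. This gives $(*)$ whenever $\gamma$
is less than the length of $\rho^\omega$. For the remaining value of $\gamma$,
suppose $p$ belongs to no entry of $\rho^\omega$ from position $\beta$ onwards.
Those entries include a whole copy of $\rho$, so no member of $X$ contains $p$.
By the case already treated, the entry at $\beta$ agrees on $p>q$ with the first
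entry, $[w]$. By Lemma~\ref{lem:exit}(c), $[w]$ agrees on it with $[w^X]$.
\end{proof}

\begin{example}
Suppose $\seq{a}$ is a path from $a$ to $b$, and $\seq{b}$ is a path from $b$ to
$a$. If some world of type $a$ has an exit from $\{a,b\}$ of type $c$, then
$\seq{a,b,a,b,\dots}$ is a path from $a$ to $c$. There need be no finite path
from $a$ to $c$; this is how transfinite sequences arise.
\end{example}

Call a sequence \emph{regular} if it can be built from sequences of length at
most $1$ by finitely many applications of $+$ and $(\cdot)^\omega$. A regular
sequence has length less than $\omega^\omega$, since the ordinals below
$\omega^\omega$ are closed under addition and under multiplication by $\omega$.
It also has finitely many tails. For a tail of $\sigma+\tau$ is either a tail of
$\tau$ or a tail of $\sigma$ followed by $\tau$, and a non-empty tail of
$\rho^\omega$ is a tail of $\rho$ followed by $\rho^\omega$.

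Fix a consistent world $u$ containing $\varphi$. By Lemma~\ref{lem:truth}, a
regular path from $[u]$ to $[\lambda]$ yields a finite, tail-closed model of
$\varphi$ whose sequences are shorter than $\omega^\omega$. It remains to find
such a path, of the appropriate length, for each logic.

\section{Completeness for \textsf{C2.F}}\label{app:F}

\begin{lemma}\label{lem:tour}
For every $X\subseteq T$ and every world $w$, there is a regular path from $[w]$
to $[w^X]$ with all its entries in $X$.
\end{lemma}
\begin{proof}
By induction on the size of $X$. If $[w]\notin X$, then $w^X=w$ and the empty
path will do. Otherwise list $X$ as $x_1,\dots,x_n$, with $x_n=[w]$, and define
\[
w_0=w,\qquad w_i=(w_{i-1})^{X\setminus\{x_i\}}\quad(1\leq i\leq n).
\]
The induction hypothesis gives regular paths $\sigma_i$ from $[w_{i-1}]$ to
$[w_i]$ with entries in $X$. By Lemma~\ref{lem:exit}(b), $(w_i)^X=w^X$ for
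every~$i$.

If some $[w_i]$ is outside $X$, then $w_i=(w_i)^X=w^X$, and
$\sigma_1+\dots+\sigma_i$ is the required path. If not, then $[w_i]=x_i$ for
$1\leq i\leq n$, since $[w_i]\notin X\setminus\{x_i\}$. So
\[
\rho=\sigma_1+\seq{x_1}+\dots+\sigma_n+\seq{x_n}
\]
is a regular path from $[w]$ to $[w]$ whose set of entries is $X$. By
Lemma~\ref{lem:loop}, $\rho^\omega$ is the required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}, completeness]
Since $[u^T]\notin T$, we have $u^T=\lambda$. So Lemma~\ref{lem:tour}, with
$X=T$, gives a regular path from $[u]$ to $[\lambda]$.
\end{proof}

\section{Completeness for \textsf{C2.FS}}\label{app:FS}

For $x\in T$, let $R(x)$ be the set of $y\in T$ such that there is a finite path
from $x$ to $y$. Then $x\in R(x)$, and $y\in R(x)$ implies $R(y)\subseteq R(x)$.

\begin{lemma}\label{lem:closed}
Suppose \textsf{L} includes Sequentiality. If $w$ is consistent and $X=R([w])$,
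then $w^X=\lambda$.
\end{lemma}
\begin{proof}
Let $x\in X$, and let $v$ be any world of type $x$. By \eqref{eq:step},
$v^{\{x\}}$ either has its type in $X$ or is $\lambda$. In both cases it contains
$\hat X$. Hence
\[
\vdash\hat x\to(\neg\hat x>\hat X)\qquad\text{for each }x\in X.
\]
By Necessitation and Sequentiality, the sentences $p$ for which
$\vdash p\to(\neg p>\hat X)$ are closed under disjunction. So
$\vdash\hat X\to(\neg\hat X>\hat X)$. As $\hat X\in w$, the world $w^X$ contains
$\hat X$ as well as $\neg\hat X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FS}, completeness]
Choose $y\in R([u])$ with $X=R(y)$ as small as possible. For each $z\in X$,
minimality gives $R(z)=X$, and so $y\in R(z)$. Thus a finite path from $y$ to
$z$, followed by $\seq{z}$, followed by a finite path from $z$ to $y$, is a path
from $y$ to $y$ with $z$ as an entry. Concatenate these paths, one for each
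$z\in X$, to obtain $\rho$. Every entry of $\rho$ is in $R(y)$, so its set of
entries is exactly $X$.

Apply Lemmas \ref{lem:loop} and~\ref{lem:closed} to a world of type $y$. They
show that $\rho^\omega$ is a path from $y$ to $[\lambda]$. Prefixing a finite
path from $[u]$ to $y$ gives a regular path from $[u]$ to $[\lambda]$ of length
$\omega$. Its non-empty tails also have length $\omega$, so the resulting model
is a finite $\omega$-sequence model.
\end{proof}

\section{The McKinsey axiom}\label{app:M}

Call $x\in T$ a \emph{stop} if $\seq{x}$ is a path from $x$ to $[\lambda]$.

\begin{lemma}\label{lem:stop}
Suppose \textsf{L} includes McKinsey. If $w$ is consistent and $X\subseteq T$
contains no stop, then $w^X\neq\lambda$.
\end{lemma}
\begin{proof}
We may assume that $X$ is non-empty, since $w^\varnothing=w$. By
Lemma~\ref{lem:select}(a,c), a consistent world $v$ contains $\Diamond p$ iff
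$v\cdot p\neq\lambda$. For $x\in X$ and consistent $v$, we have
$v^{\{x\}}\neq\lambda$: by Lemma~\ref{lem:exit}(a) if $[v]\neq x$, and by
\eqref{eq:step} if $[v]=x$. So $\vdash\Diamond\neg\hat x$ for each $x\in X$.

The sentence $(\Diamond\Box p\wedge\Box\Diamond q)\to\Diamond(p\wedge q)$ is true
throughout every ordinal sequence model, because a tail of a tail is a tail. By
Theorem~\ref{thm:F} it is a theorem of \textsf{C2.F}. Together with Necessitation
and McKinsey, this shows that $\vdash\Diamond p$ and $\vdash\Diamond q$ imply
$\vdash\Diamond(p\wedge q)$. Hence
$\vdash\Diamond\bigwedge_{x\in X}\neg\hat x$, and so $w^X\neq\lambda$ by
Lemma~\ref{lem:select}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:M}, completeness]
For \textsf{C2.FM}, let $X$ consist of the members of $T$ that are not stops. By
Lemmas \ref{lem:stop} and~\ref{lem:exit}(a), $x=[u^X]$ is a stop, and
Lemma~\ref{lem:tour} gives a regular path $\sigma$ from $[u]$ to $x$. For
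\textsf{C2.FSM}, Lemmas \ref{lem:closed} and~\ref{lem:stop} show that $R([u])$
contains a stop $x$, so there is a finite path $\sigma$ from $[u]$ to $x$. In
both cases $\sigma+\seq{x}$ is a regular path from $[u]$ to $[\lambda]$. Its
non-empty tails have successor length, and in the second case they are finite.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Demri and Rabinovich(2010)]{DR10}
Demri, S. and A. Rabinovich (2010). The complexity of linear-time temporal logic
over the class of ordinals. \emph{Logical Methods in Computer Science} 6(4:9),
1--25.

\bibitem[Dorr and Mandelkern(2026)]{DM}
Dorr, C. and M. Mandelkern (2026). Sequence and consequence.
\emph{Philosophical Logic} 1(1). References are to arXiv:2411.16994, first posted
in 2024.

\bibitem[van Fraassen(1976)]{vF76}
van Fraassen, B.~C. (1976). Probabilities of conditionals. In W.~L. Harper and
C.~A. Hooker (eds.), \emph{Foundations of Probability Theory, Statistical
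Inference, and Statistical Theories of Science}, vol.~I. Reidel.

\bibitem[Kozen and Parikh(1981)]{KP81}
Kozen, D. and R. Parikh (1981). An elementary proof of the completeness of PDL.
\emph{Theoretical Computer Science} 14, 113--118.

\bibitem[L\"auchli and Leonard(1966)]{LL66}
L\"auchli, H. and J. Leonard (1966). On the elementary theory of linear order.
\emph{Fundamenta Mathematicae} 59, 109--116.

\bibitem[Lichtenstein and Pnueli(2000)]{LP00}
Lichtenstein, O. and A. Pnueli (2000). Propositional temporal logics:
decidability and completeness. \emph{Logic Journal of the IGPL} 8(1), 55--85.

\bibitem[McNaughton and Yamada(1960)]{MY60}
McNaughton, R. and H. Yamada (1960). Regular expressions and state graphs for
automata. \emph{IRE Transactions on Electronic Computers} EC-9, 39--47.

\bibitem[Stalnaker(1968)]{S68}
Stalnaker, R. (1968). A theory of conditionals. In N. Rescher (ed.),
\emph{Studies in Logical Theory}, 98--112. Blackwell.

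\bibitem[Stalnaker and Thomason(1970)]{ST70}
Stalnaker, R. and R. Thomason (1970). A semantic analysis of conditional logic.
\emph{Theoria} 36, 23--42.

\bibitem[Venema(1993)]{V93}
Venema, Y. (1993). Completeness via completeness: Since and Until. In
M. de Rijke (ed.), \emph{Diamonds and Defaults}. Kluwer.

\bibitem[Zielonka(1998)]{Z98}
Zielonka, W. (1998). Infinite games on finitely coloured graphs with applications
to automata on infinite trees. \emph{Theoretical Computer Science} 200, 135--183.

\end{thebibliography}
\end{document}
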